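\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newcommand{\crn}{{\rm cr}}
\newcommand{\A}{{\cal A}}
\newcommand{\Sl}{{\cal S}}
\newcommand{\T}{{\cal T}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Optimal constants in the crossing lemma for multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pach and T\'oth proved that a drawing of a multigraph with $n$ vertices and $e>4n$ edges has at least $10^{-7}e^3/n^2$ crossings, if it has no empty lens, adjacent edges do not cross, and independent edges cross at most once. We replace $10^{-7}$ by $1/64$, which is best possible. We only assume that no two edges are homotopic and that any two edges, adjacent or not, cross at most once. For these drawings we also determine the optimal constant in the range $n\ll e\ll n^2$: it is exactly one quarter of the midrange crossing constant of simple graphs. The main step is to turn such a drawing into a simple graph with $2n-4$ vertices and $e-3n+6$ edges, without increasing the number of crossings.
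\end{abstract}

\section{Introduction}

A {\em topological multigraph} is a loopless multigraph drawn in the plane, with points as vertices and simple arcs as edges. No edge passes through a vertex. Two edges have finitely many common interior points, each of which is a proper {\em crossing} and lies on no third edge. We write $X(G)$ for the number of crossings of a topological multigraph $G$, and $\crn(H)$ for the least number of crossings in a drawing of an abstract graph $H$. The following inequality is due to Ajtai, Chv\'atal, Newborn, Szemer\'edi~\cite{ACNS} and Leighton~\cite{L}.

\medskip
\noindent{\bf Crossing Lemma.} {\em If $H$ is a simple graph with $n$ vertices and $e>4n$ edges, then $\crn(H)\ge\frac1{64}\frac{e^3}{n^2}$.}
\medskip

Better constants are available when $e/n$ is large. Let $\kappa(n,e)$ be the least crossing number of a simple graph with $n$ vertices and $e$ edges. Pach, Spencer, and T\'oth~\cite{PST} showed that there is a number $\kappa>0$, the {\em midrange crossing constant}, such that
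\begin{equation}\label{mid}
\kappa(n,e)=(\kappa+o(1))\frac{e^3}{n^2}\qquad\mbox{as }e/n\to\infty\mbox{ and }e/n^2\to0 .
\end{equation}
It is known that $\frac2{27}\le\kappa<\frac8{9\pi^2}$. The upper bound is due to Lepsveridze and Sol\'e-Pi~\cite{LS}. The lower bound is a recent result of Hungerl\"ander~\cite[Corollary 2]{H}, based on OpenAI's proof of the Harary--Hill conjecture~\cite{O}. It states that
\begin{equation}\label{hung}
\kappa(n,e)\ge\frac{e(e-3n)(2e-3n)}{27n^2}\qquad\mbox{for }e\ge3n .
\end{equation}

For multigraphs, the bound of the Crossing Lemma has to be divided by the largest multiplicity of an edge~\cite{Sz}, unless the drawing is restricted.

\medskip
\noindent{\bf Definition.} A topological multigraph is

(i) {\em separated} if any two parallel edges form a simple closed curve with a vertex on each side;

(ii) {\em single-crossing} if any two edges, adjacent or not, cross at most once;

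(iii) {\em branching} if it is separated and single-crossing, and no two adjacent edges cross;

(iv) a {\em $1$-system} if it is single-crossing and no two of its edges are homotopic. Homotopies are taken on the sphere; they fix the endpoints of an edge and keep its interior away from all vertices.
\medskip

Two edges as in (i) are never homotopic. So every separated single-crossing multigraph, and in particular every branching one, is a $1$-system.

Answering a question of Kaufmann, Pach and T\'oth~\cite{PT} proved that $X(G)\ge10^{-7}e^3/n^2$ for branching multigraphs with $e>4n$. Kaufmann, Pach, T\'oth, and Ueckerdt~\cite{KPTU} obtained the same order of magnitude when independent edges may cross any number of times. Fox, Pach, and Suk~\cite{FPS} allowed adjacent edges to cross instead, and proved the bound $10^{-25}e^3/(n^2\log(e/n))$ for separated single-crossing multigraphs. Hubard and Parlier~\cite{HP} obtained a bound of order $e^3/n^2$ for all $1$-systems. They used the work of Przytycki~\cite{P}, by which a $1$-system on $n\ge3$ vertices has at most $2(n-1)(n-2)$ edges.

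These results settle the order of magnitude. We show that the Crossing Lemma holds for $1$-systems with no loss at all.

\medskip
\noindent{\bf Theorem 1.} {\em Let $G$ be a $1$-system with $n\ge3$ vertices and $e$ edges. If $e>4n$, then
$$X(G)\ge\frac1{64}\,\frac{e^3}{n^2}.$$
The constant $\frac1{64}$ cannot be increased, even for branching multigraphs. Moreover, for every $e$,}
\begin{equation}\label{54}
X(G)\ge\frac1{54}\,\frac{e^3}{(n-2)^2}-\frac e6 .
\end{equation}

In the midrange, parallel edges do make a difference, and we can say exactly how much.

\medskip
\noindent{\bf Theorem 2.} {\em If $e/n\to\infty$ and $e/n^2\to0$, then the least number of crossings in a $1$-system with $n$ vertices and $e$ edges is
$$\Big(\frac\kappa4+o(1)\Big)\frac{e^3}{n^2}.$$
The same is true for separated single-crossing multigraphs.}
\medskip

By the bounds quoted above, $\frac1{54}\le\frac\kappa4<\frac1{44}$.

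The recursive bisection used in~\cite{PT} loses a large constant factor. We replace it by a direct reduction to simple graphs.

\medskip
\noindent{\bf Theorem 3.} {\em Let $G$ be a $1$-system with $n\ge3$ vertices and $e$ edges, and suppose that $m=e-3n+6\ge0$. Then there is a simple graph $H$ with $2n-4$ vertices and $m$ edges such that}
$$X(G)\ge\crn(H)+\frac{m^2}{3n-6}.$$

The reduction can be reversed, up to lower order terms, whenever $e/n$ is large. This includes the dense range.

\medskip
\noindent{\bf Theorem 4.} {\em For every $\varepsilon>0$ there is a $K$ with the following property. If $H$ is a simple graph with $2n$ vertices and $e\ge Kn$ edges, then there is a separated single-crossing multigraph with $n$ vertices, at least $(1-\varepsilon)e$ edges, and at most $(1+\varepsilon)\crn(H)$ crossings.}
\medskip

The proof of Theorem 3 builds on Przytycki's argument~\cite{P}. In the universal cover, two consecutive edges at a vertex span a triangle, which he calls a nib, and he bounds the number of nibs by comparing areas. We choose a metric in which area can be replaced by counting. There are $2n-4$ special points on the sphere, and every nib contains exactly one lift of a special point. Replacing the edges at each vertex by the segments leading to these points moves one end of every edge to a special point. The same operation, performed at the special points, moves the other end. Neither step increases the number of crossings, and Przytycki's lemmas on slits imply that the result is a simple directed graph.

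\medskip
\noindent{\bf Remarks.} {\bf 1.} Two crossings per pair of edges cannot be allowed. The number of crossings may then be of order $e^{5/2}/n^{3/2}$, even for separated multigraphs~\cite{KPTU}.

{\bf 2.} Theorems 1 and 2 remain valid if homotopies are taken in the plane, or if in (i) we only ask for a vertex inside the curve. It is enough to add the point at infinity as a vertex. This changes $n-2$ to $n-1$ in (\ref{54}), and it does not affect the constant $\frac1{64}$, by (\ref{64}) below.

{\bf 3.} Adjacent edges do cross in our construction for Theorem 4. Thus, while Theorem 1 gives the optimal constant in the theorem of Pach and T\'oth, we do not determine the midrange constant of the smaller class of branching multigraphs. Inequality (\ref{hung}) is used only for Theorem 1.

\smallskip
Section 2 contains the construction proving Theorem 4. Theorems 1 and 2 are derived in Section 3, and Section 4 is devoted to Theorem 3.

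\section{Four edges for the price of one\\---Proof of Theorem 4}

A drawing of a simple graph is {\em good} if it is single-crossing and no two adjacent edges cross. It is well known that every drawing with the least number of crossings is good. We will replace each vertex of a good drawing by a cluster of vertices, and join almost every pair from adjacent clusters by four edges.

\medskip
\noindent{\bf Lemma 2.1.} {\em For every $\Delta$ and $\delta>0$ there is a $k_0$ such that the following holds for all integers $k\ge k_0$. Let $F$ be a good drawing with $\nu$ vertices, $\mu$ edges, and maximum degree at most $\Delta$. Then there is a separated single-crossing multigraph with $k^2\nu$ vertices, at least $4(1-\delta)k^4\mu$ edges, and at most $16k^8(X(F)+\Delta\mu)$ crossings.}

\smallskip
\noindent{\bf Proof.} Let $M=\lceil\sqrt{8(\Delta+1)k}\,\rceil$. For $1\le j\le\Delta$, put
$$\Theta_j=\{(b,jb+a):\ 0\le a<b\le M,\ \gcd(a,b)=1\}.$$
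These vectors have distinct slopes in $[j,j+1)$, and $(1,j)$ is one of them. Their number is $\sum_{b\le M}\varphi(b)\ge M^2/4\ge2(\Delta+1)k$. Let
$$Q=\{1,\ldots,k\}^2,\qquad Q'=\{1,\ldots,k-(\Delta+1)M\}^2 .$$
Then $u+z\in Q$ whenever $u\in Q'$ and $z\in\bigcup_j\Theta_j$. If $k$ is large, then $|Q'|^2\ge(1-\delta)k^4$.

Take a very large disk $B$ concentric with $Q$. For $z\in\bigcup_j\Theta_j$, the rays in direction $z$ from the points of $Q$ meet the boundary of $B$ within an open arc $I_z$, where the arcs $I_z$ are disjoint and ordered according to the slopes. For $u\in Q'$, rotate the ray from $u$ in direction $z$ through the angles $+\eta$ and $-\eta$. The parts of the two new rays in $B$ are the {\em $z$-tails} of $u$. A {\em bunch} consists of all $z$-tails of a given sign that start on a given line parallel to $z$. If $\eta>0$ is small enough, then

\smallskip
(a) a tail contains no point of $Q$ other than its starting point;

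(b) two $z$-tails are disjoint, except possibly for a common starting point;

(c) the bunches of $z$-tails end in disjoint subarcs of $I_z$.
\smallskip

\noindent For $z=(1,j)$ there are at most $2(\Delta+1)k$ bunches, because $y-jx$ takes at most $(j+1)k$ values for $(x,y)\in Q$.

Replace every vertex $U$ of $F$ by a small copy $B_U$ of $B$, whose $k^2$ grid points become vertices. Replace every edge of $F$ by a narrow band. The band of the $j$th edge in the cyclic order at $U$ is attached to $B_U$ along an arc containing all $I_z$ with $z\in\Theta_j$. We do this so that two bands meet only where the corresponding edges cross.

Consider an edge $UW$ of $F$, with its ends named arbitrarily. Suppose it is the $j$th edge at $U$ and the $j'$th edge at $W$. View its band as a rectangle with $B_U$ on the left and $B_W$ on the right. Let $J_1,\ldots,J_r$ be the bunches of $(1,j')$-tails in $B_W$, from bottom to top. Choose distinct $z_1,\ldots,z_r\in\Theta_j$ whose arcs on $B_U$ are also listed from bottom to top. For each $i$, connect every $z_i$-tail in $B_U$ with every tail in $J_i$ by a curve along the band. This gives $4|Q'|^2$ edges.

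To separate the edges that share a tail, replace the tail by very close segments from the same starting point, one for each edge, ordered in the same way as the other ends of these edges. Draw the curves in a band so that two of them cross once if their ends come in opposite orders, and are disjoint otherwise. In particular, edges that shared a tail do not cross in the band. Where two bands cross, let each curve of one cross each curve of the other once.

{\em The drawing is single-crossing.} Within a disk all edges are straight. Hence, two edges from different bands cross at most once: in the common disk if the two edges of $F$ are adjacent, and at the crossing of the bands otherwise. Two edges from the band $UW$ never cross in $B_W$, by (b). If they have the same index $i$, they do not cross in $B_U$ either. If they have different indices, they do not cross in the band. In both cases at most one crossing remains.

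{\em The drawing is separated.} Take two edges joining $u\in B_U$ to $w\in B_W$. They do not cross in the disks, where they are segments with a common endpoint. They do not cross in the band, as they either have different indices or share their tail at $w$. So they form a simple closed curve. At one of the two ends, call it $x$, they use the two different $z$-tails of $x$, for some $z$. These cut the disk of $x$ into two parts lying on different sides of the curve. The narrow part contains the vertex $x+z$, and the other part contains the grid points off the line through $x$ and $x+z$.

Finally, two edges can cross only if the corresponding edges of $F$ cross, are adjacent, or coincide. There are at most $X(F)+\Delta\mu$ such pairs in $F$, and each gives at most $(4k^4)^2$ crossings. $\Box$

\medskip
\noindent{\bf Proof of Theorem 4.} We pass from $H$ to a graph of bounded degree by sampling and by splitting vertices, as in~\cite{PST,PT}. Choose $\delta<1/4$ small in terms of $\varepsilon$, then $L$ large in terms of $\delta$, and put $\Delta=\lceil2L/\delta\rceil$. Let
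$$k=\Big\lfloor\sqrt{e/(Ln)}\Big\rfloor,\qquad p=\frac1{2(1+2\delta)k^2}.$$
If $K$ is large enough, then $k\ge k_0$ and $L/3\le pe/n\le L$. Since $e\le2n^2$, we also have $pn\ge L/6$.

In a good drawing of $H$ with $\crn(H)$ crossings, keep each vertex independently with probability $p$. Let $F$ be the induced drawing, with $\nu$ vertices and $\mu$ edges. The expectations of $\nu$, $\mu$, and $X(F)$ are $2pn$, $p^2e$, and $p^4\crn(H)$. The variances of $\nu$ and $\mu$ are at most $2pn$ and $p^2e+4np^3e$, so each is $O(1/L)$ times the square of the expectation. By Chebyshev's inequality, with probability $1-O(1/(\delta^2L))$ we have
$$\nu\le(1+\delta)2pn,\qquad |\mu-p^2e|\le\delta p^2e .$$
By Markov's inequality, $X(F)\le(1+\delta)p^4\crn(H)$ with probability at least $\delta/(1+\delta)$. For large $L$, we can fix an $F$ satisfying all three inequalities.

Split each vertex of degree $d>\Delta$ into $\lceil d/\Delta\rceil$ nearby vertices, each receiving at most $\Delta$ consecutive edges. The drawing stays good and no crossing is created. The number of vertices grows by at most $2\mu/\Delta\le4Lpn/\Delta\le2\delta pn$, so it is now at most $(1+2\delta)2pn=n/k^2$.

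Apply Lemma 2.1, and add isolated vertices to reach $n$. The number of edges is at least
$$4(1-\delta)^2k^4p^2e=\Big(\frac{1-\delta}{1+2\delta}\Big)^2e\ge(1-\varepsilon)e .$$
Since $16k^8\le p^{-4}$, the number of crossings is at most
$$(1+\delta)\crn(H)+\frac{2\Delta e}{p^2}\le(1+\delta)\crn(H)+\frac{18\Delta}{L^2}\cdot\frac{e^3}{n^2}.$$
The Crossing Lemma gives $e^3/n^2\le256\,\crn(H)$, and $\Delta/L^2\to0$ as $L\to\infty$. So the last expression is at most $(1+\varepsilon)\crn(H)$. $\Box$

\section{Proof of Theorems 1 and 2---using Theorems 3 and 4}

For sparse multigraphs we need two linear bounds, both familiar for simple graphs. They are proved at the end of Section 4.

\medskip
\noindent{\bf Lemma 3.1.} {\em Every $1$-system $G$ with $n\ge3$ vertices and $e$ edges satisfies
$X(G)\ge e-3(n-2)$ and $X(G)\ge2e-7(n-2)$.}

\medskip
\noindent{\bf Proof of Theorem 1.} Put $x=e/(n-2)$ and $y=X(G)/(n-2)$. Inequality (\ref{54}) says that
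$$y\ge\frac{x^3}{54}-\frac x6=\frac{x(x+3)}{54}\,(x-3).$$
This is trivial for $x\le3$. For $3\le x\le6$ we have $x(x+3)\le54$, so it follows from the first bound in Lemma 3.1. Let $x\ge6$. The graph $H$ of Theorem 3 has $2(n-2)$ vertices and $(x-3)(n-2)$ edges, and
$$\frac{\crn(H)}{n-2}\ge\frac{(x-3)(x-6)(x-9)}{54}.$$
Indeed, for $x\ge9$ this is (\ref{hung}), and for $6\le x\le9$ the right-hand side is not positive. By Theorem 3,
$$y\ge\frac{(x-3)(x-6)(x-9)}{54}+\frac{(x-3)^2}3=\frac{x^3}{54}-\frac x6 ,$$
which proves (\ref{54}).

For $x\ge8$, we have $\frac{x^3}{54}-\frac x6\ge\frac{x^3}{64}$. For $4\le x\le8$, Lemma 3.1 gives $y\ge2x-7\ge\frac{x^3}{64}$; by convexity, it is enough to check the last inequality at $x=4$ and $x=8$. Therefore,
\begin{equation}\label{64}
X(G)\ge\frac1{64}\,\frac{e^3}{(n-2)^2}\qquad\mbox{whenever }e\ge4(n-2).
\end{equation}

To see that the constant is optimal, take the square grid on $k^2$ vertices and add both diagonals of every cell. This drawing has $4k^2-6k+2$ edges and $(k-1)^2$ crossings. Next to it, place $2k$ disjoint straight-line copies of $K_{10}$. The result is branching, and it has $n=k^2+20k$ vertices and $e=4n+4k+2$ edges. As $k\to\infty$, it has $(1+o(1))n=(\frac1{64}+o(1))e^3/n^2$ crossings. $\Box$

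\medskip
\noindent{\bf Proof of Theorem 2.} By Theorem 3 and (\ref{mid}), every $1$-system with $n$ vertices and $e$ edges has at least
$$\kappa(2n-4,\,e-3n+6)=\Big(\frac\kappa4+o(1)\Big)\frac{e^3}{n^2}$$
crossings. Conversely, fix $0<\varepsilon<1$ and let $e'=\lceil e/(1-\varepsilon)\rceil$. Apply Theorem 4 to a graph with $2n$ vertices, $e'$ edges, and crossing number $\kappa(2n,e')$, and delete the surplus edges. We get a separated single-crossing multigraph with $n$ vertices, $e$ edges, and at most $\frac{1+\varepsilon}{(1-\varepsilon)^3}(\frac\kappa4+o(1))e^3/n^2$ crossings. Now let $\varepsilon\to0$. $\Box$

\section{From multigraphs to simple graphs\\---Proof of Theorem 3}

Let $G$ be a $1$-system with $n\ge3$ vertices and $e$ edges, regarded as a drawing on the sphere. Put $N=2n-4$ and $m=e-3n+6$, so that $2m=2e-3N$.

\medskip
\noindent{\bf A straight-line model.} Fix any triangulation of the sphere with vertex set $V(G)$. It has $N$ faces, and it need not be related to the edges of $G$. Remove a small open disk around every vertex. We get a surface $\Sigma$ divided into $N$ hexagons, and we may assume that every edge of $G$ meets $\Sigma$ in a single arc. The three sides of a hexagon that lie on edges of the triangulation are its {\em gates}.

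Give every hexagon the metric of the right-angled hyperbolic hexagon whose three gates have the same small length. It has a rotational symmetry of order $3$, whose fixed point we call its {\em center}. As the length of the gates tends to $0$, the hexagon tends to an ideal triangle. So we can fix this length so that each gate is seen from the center at an angle smaller than $\pi/3$.

Now $\Sigma$ is a compact hyperbolic surface with geodesic boundary. We recall some standard facts; see~\cite{B}. The universal cover $\widetilde\Sigma$ is a convex subset of the hyperbolic plane, bounded by disjoint {\em boundary lines}, no two of which have a common endpoint. The group $\Gamma$ of deck transformations acts freely on the hyperbolic plane, and each $\gamma\ne1$ in $\Gamma$ is a translation along an axis. Images under elements of $\Gamma$ are called {\em translates}. We use the Klein model, in which the hyperbolic plane is an open disk and geodesics are straight segments. Two segments {\em cross} if they meet transversally at a point interior to both.

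Let $C$ be the set of centers of the hexagons of $\widetilde\Sigma$. It consists of $N$ orbits. Orient the boundary lines so that $\widetilde\Sigma$ is on their left, and let $P$ be the set of their forward endpoints. These lie on the circle at infinity. The stabilizer of a point of $P$ is infinite cyclic, and its axis is the corresponding boundary line.

A lift of an edge of $G$ connects two boundary lines. The segment joining the corresponding two points of $P$ is called its {\em chord}. Two arcs whose lifts connect the same boundary lines come from homotopic edges, and no $\gamma\ne1$ preserves two boundary lines. Hence, different lifts have different chords. If two chords cross, then the four boundary lines alternate around $\widetilde\Sigma$, so the two lifts cross as well. The edges of $G$ are simple arcs and cross at most once, and therefore

\smallskip
\noindent$(*)$\quad{\em no chord crosses a translate of itself, or two different translates of another chord.}
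\smallskip

\noindent Call two edges of $G$ {\em linked} if they have crossing chords, and let $\ell(G)$ be the number of linked pairs. Then $\ell(G)\le X(G)$, and by $(*)$ there are exactly $\ell(G)$ orbits of unordered pairs of crossing chords.

Joining the centers of hexagons with a common gate, we get a $3$-regular tree on $C$. Each point of $P$ determines an end of this tree, obtained by following its boundary line. Different points determine different ends, because two lines have at most one common perpendicular. Thus, every $c\in C$ divides the remaining points of $C\cup P$ into three {\em branches}, one behind each gate.

\medskip
\noindent{\bf Claim 4.1.} {\em No three points of $C\cup P$ are collinear. For $p,q,r\in C\cup P$, a center $c$ lies in the interior of the triangle $pqr$ if and only if $p,q,r$ belong to three different branches of $c$. There is at most one such center.}

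\smallskip
\noindent{\bf Proof.} Move $c$ to the middle of the Klein disk by an isometry. The segment from $c$ to a point of a branch passes through the corresponding gate. So the branches lie in three sectors of angle smaller than $\pi/3$, obtained from one another by rotation through $2\pi/3$. Any two of these sectors are contained in a sector of angle smaller than $\pi$ which misses the third. Hence, $c$ never lies between two other points, and it is surrounded by $p,q,r$ exactly if there is one of them in each sector. The middle one of three collinear points would have to be a center, so the first two statements follow. For the last one, note that if $c'\ne c$, then the two branches of $c$ not containing $c'$ lie in a single branch of $c'$. $\Box$

\medskip
\noindent{\bf Fans.} Fix a {\em root} $R\in C\cup P$. If $R\in P$, we regard all other points of $C\cup P$ as a single branch of $R$. In either case, every branch of $R$ is linearly ordered by the counterclockwise order of the directions from $R$. Intervals refer to this order.

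For a center $d\ne R$, let $D(d)$ consist of $d$ and its two {\em lower} branches, those not containing $R$. By Claim 4.1, the line $Rd$ separates the two lower branches, so one precedes $d$ and the other follows it. For distinct $p,q$ in the same branch of $R$, let $p\wedge q$ be their lowest common ancestor, that is, the center $t$ for which $D(t)$ is the smallest set of this form containing $p$ and $q$.

Every $D(d)$ is an interval. Indeed, let $x\notin D(d)$ be in the same branch of $R$ as $d$. Then $D(d)$ lies in one lower branch of $x\wedge d$, while $x$ equals $x\wedge d$ or lies in the other lower branch. So $x$ precedes all of $D(d)$ or follows all of it. Consequently, for $p<q$,
\begin{equation}\label{lca}
p\wedge q\in[p,q]\subseteq D(p\wedge q).
\end{equation}
If $p\wedge q$ differs from $p$ and $q$, then it is the unique center in the interior of the triangle $Rpq$.

\medskip
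\noindent{\bf Definition.} A {\em fan} at $R$ is a set $Z\subseteq P\setminus\{R\}$ that has finitely many elements in every interval $[p,q]$. If $z<z'$ are consecutive elements of $Z$ in the same branch of $R$, then the closed triangle $Rzz'$ is a {\em nib} of the fan, with {\em legs} $Rz,Rz'$ and {\em base} $zz'$. The center $z\wedge z'$ in its interior is a {\em fork} of the fan.
\medskip

Within a branch, the forks and the elements of $Z$ alternate. The next claim is the key to the proof. It shows that passing from a fan to its forks does not increase the number of crossings with any segment.

\medskip
\noindent{\bf Claim 4.2.} {\em Let $Z$ be a fan at $R$, and let $p,q\in C\cup P$ be distinct points other than $R$. Call an endpoint of $pq$ {\em marked} if it is a fork, and one of its branches contains both $R$ and the other endpoint. Then}
$$\#\{\mbox{forks }d: Rd\mbox{ crosses }pq\}+\#\{\mbox{marked endpoints}\}\ \le\ \#\{z\in Z: Rz\mbox{ crosses }pq\}.$$

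\noindent{\bf Proof.} The points of $Z$ lie on the circle, so the right-hand side is the number $k$ of points of $Z$ in the open convex angle $pRq$. The left-hand side counts distinct forks in the closed angle.

Suppose first that $p$ and $q$ lie in different branches of $R$. Then the closed angle meets these branches in a final interval of one and an initial interval of the other, and it misses the third branch. Assign to each fork in the final interval the next element of $Z$, and to each fork in the initial interval the previous one. This is an injection into the open angle, as required.

Now let $p<q$ lie in the same branch, and put $t=p\wedge q$. The point $t$ is not counted on the left-hand side. Indeed, if $t$ is $p$ or $q$, then it is not marked, and otherwise it lies inside the triangle $Rpq$. By alternation, $[p,q]$ contains at most $k+1$ forks. It is therefore enough to show that if it contains $k+1$ forks, then $t$ is one of them.

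In this case, the $k$ points of $Z$ in $(p,q)$ cut $[p,q]$ into $k+1$ parts, each containing a fork. Let $d=z\wedge z'$ be the fork in the part containing $t$. No point of $Z$ lies between $d$ and $t$, so $t\in[z,z']\subseteq D(d)$, by (\ref{lca}). On the other hand, $d\in[p,q]\subseteq D(t)$. Hence, $d=t$. $\Box$

\medskip
We use two families of fans. For $v\in P$, let $Z(v)$ be the set of the other endpoints of the chords at $v$. The directions from $v$ into $\widetilde\Sigma$ form an open interval, on which the stabilizer of $v$ acts as the integers act on the real line. The number of orbits in $Z(v)$ is the degree of the corresponding vertex of $G$. So $Z(v)$ is a fan, and its forks form the same number of orbits. If $c$ is one of these forks, the segment $vc$ is called a {\em slit}. Altogether, there are $2e$ orbits of slits.

For $c\in C$, let $Z(c)$ be the set of all $v\in P$ for which $vc$ is a slit. This is a finite fan at $c$, and summing over representatives of the $N$ orbits, we have
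\begin{equation}\label{deg}
\sum_c|Z(c)|=2e .
\end{equation}
If $d$ is a fork of $Z(c)$, the ordered pair $(c,d)$ is called an {\em arrow}, and it is drawn as the segment $cd$. The orbits of centers will be the vertices of $H$, and certain orbits of arrows will be its edges.

\medskip
\noindent{\bf There are no parallel arrows.} The next claim is a version of Przytycki's two lemmas on slits~\cite[Sections 2 and 3]{P}. He works with a metric with cusps, so we repeat his argument in our setting.

\medskip
\noindent{\bf Claim 4.3.} {\em {\rm(i)} Let $\Lambda$ be a nib at $v\in P$, and let $p$ be a point of $\Lambda$ in the open disk. Then $\gamma p\notin vp$ for every $\gamma\ne1$ in $\Gamma$.

{\rm(ii)} Two slits that end at different centers of the same orbit do not cross.}

\smallskip
\noindent{\bf Proof.} (i) Suppose that $\gamma p\in vp$, and extend $vp$ to a full geodesic $g=vx$. Then $\gamma g$ and $\gamma^{-1}g$ both meet $\Lambda$ in the open disk, at $\gamma p$ and $p$. We have $\gamma g\ne g$, for otherwise $\gamma$ would fix $v$, and $g$ would be the boundary line of $v$, which does not contain $p$. So $g$ crosses $\gamma g$. It follows that $v$ and $x$ lie on the same open arc of the circle between the two fixed points of $\gamma$. Identify this arc with the real line so that $v=0$, $x>0$, and one of $\gamma,\gamma^{-1}$ acts as $t\mapsto t+1$. The crossing means that $x>1$.

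Let $va$ and $vb$ be the legs of $\Lambda$, where $a\in(0,x]$ and $b\notin(0,x)$. By $(*)$, neither $a$ nor $b$ lies in $(1,\infty)$. Thus, $a\le1$ and $b\notin(0,\infty)$. The geodesic from $1$ to $x+1$ therefore lies strictly beyond the base $ab$. But this geodesic is $\gamma g$ or $\gamma^{-1}g$, a contradiction.

(ii) Suppose that $vc$ crosses $\gamma(v'c)$, where $v,v'\in Z(c)$ and $\gamma\ne1$. In particular, $v\ne\gamma v'$. Let $\Lambda$ and $\Lambda'$ be the nibs at $v$ and $v'$ that contain $c$. Move a point $p$, starting from $c$, within the part of the convex set $\Lambda\cap\Lambda'$ that lies in the open disk. The segments $vp$ and $\gamma(v'p)$ can cease to cross only when an endpoint of one lies on the other. This would mean $\gamma p\in vp$ or $\gamma^{-1}p\in v'p$, which is excluded by (i). So they cross for every such $p$.

The polygon $\Lambda\cap\Lambda'$ has at least three sides, so one of them is contained in neither base. Say it lies on a leg $\beta$ of $\Lambda'$; the other case is symmetric. Then $\beta$ is a leg of $\Lambda$, or it meets the interior of $\Lambda$. In the latter case $\beta$ does not end at $v$, since the legs of $\Lambda$ are consecutive chords at $v$, and so it crosses a leg of $\Lambda$. Either way, we find legs $\alpha$ of $\Lambda$ and $\beta$ of $\Lambda'$ that coincide or cross. Choosing $p\in\alpha\cap\beta$, we see that $\alpha$ also crosses $\gamma\beta$. This contradicts $(*)$. $\Box$

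\medskip
\noindent{\bf Claim 4.4.} {\em For every ordered pair of orbits of centers, at most one orbit of arrows leads from the first to the second. At least $2m$ orbits of arrows join two different orbits of centers.}

\smallskip
\noindent{\bf Proof.} If the first statement fails, there are arrows $(c,d)$ and $(c',d)$ with $c\ne c'$ in the same orbit. The corresponding nibs $\Lambda$ and $\Lambda'$ at $c$ and $c'$ both have $d$ in their interiors. As above, a side of $\Lambda\cap\Lambda'$ lies on a leg, say on the leg $c'w$ of $\Lambda'$. No three of our points are collinear, so $c'w$ meets the interior of $\Lambda$ and avoids $c$. It starts outside $\Lambda$, because the only centers in $\Lambda$ are $c$ and $d$. It enters $\Lambda$ through a leg, or it enters through the base and leaves through a leg. All these legs are slits, and we have a contradiction with Claim 4.3(ii).

The number of arrows starting at $c$ is $|Z(c)|-b$, where $b\le3$ is the number of branches of $c$ that meet $Z(c)$. By the first statement, at most one of them ends in the orbit of $c$. Suppose that $(c,d)$ does, and let $czz'$ be its nib. A slit $wd$ has the end $d$ inside this nib, and crosses neither leg, by Claim 4.3(ii). Hence, with $c$ as the root, $w\in[z,z']\subseteq D(d)$. So the branch of $d$ containing $c$ misses $Z(d)$. As $d$ is a translate of $c$, we get $b\le2$. In every case, at least $|Z(c)|-3$ arrows lead from $c$ to other orbits. By (\ref{deg}), the total is at least $2e-3N=2m$. $\Box$

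\medskip
\noindent{\bf Counting the crossings.} Let $\A$ be the family of chords, each taken with both orientations, let $\Sl$ be the family of slits, and let $\T$ be the family of arrows. The group $\Gamma$ acts freely on each of them. For two of these families ${\cal X}$ and ${\cal Y}$, let $\pr{\cal X}{\cal Y}$ be the number of orbits of crossing pairs in ${\cal X}\times{\cal Y}$. This number is symmetric in ${\cal X}$ and ${\cal Y}$. It can be computed by taking one segment from each orbit of ${\cal Y}$ and counting the members of ${\cal X}$ that cross it. We have $\pr\A\A=8\ell(G)$.

\medskip
\noindent{\bf Claim 4.5.} {\em If $m\ge0$, then $\displaystyle\ \ell(G)\ge\frac18\pr\T\T+\frac{m^2}{3n-6}$.}

\smallskip
\noindent{\bf Proof.} For a center $c$ and a branch $B$ of $c$, let $s=|Z(c)\cap B|$. Let $a$ be the number of arrows from $c$ to $B$, and let $b$ be the number of arrows from $B$ to $c$. Thus, $a=\max\{s-1,0\}$. All sums below run over the $3N$ orbits of pairs $(c,B)$.

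Sum Claim 4.2 over the fans $Z(v)$, $v\in P$, and let $pq$ run through representatives of the orbits of $\A$, and then of $\Sl$. For a slit joining $c$ to a point of $B$, the endpoint $c$ is marked for $s-1$ roots. We get
$$\pr\Sl\A\le\pr\A\A,\qquad \pr\Sl\Sl+\sum s(s-1)\le\pr\A\Sl .$$
Next, sum Claim 4.2 over the fans at the centers, and let $pq$ run through representatives of the orbits of $\Sl$, and then of $\T$. For a slit joining $c$ to a point of $B$, the endpoint $c$ is now marked for $b$ roots. For each of the $a+b$ arrows between $c$ and $B$, it is marked for at least $b-1$ roots, since only the other end of the arrow is excluded as a root. We get
$$\pr\T\Sl+\sum sb\le\pr\Sl\Sl,\qquad \pr\T\T+\sum(a+b)(b-1)\le\pr\Sl\T .$$
Combining the four inequalities, we obtain
$$8\ell(G)\ge\pr\T\T+\sum h,\qquad\mbox{where }\ h=s(s-1)+sb+(a+b)(b-1).$$
If $s\ge1$, then $a=s-1$ and $h=(s+b-1)^2$. If $s=0$, then $h=b(b-1)$. In both cases, $h\ge(\max\{s+b-1,0\})^2$. By (\ref{deg}) and Claim 4.4,
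$$\sum(s+b-1)\ge2e+2m-3N=4m .$$
The Cauchy--Schwarz inequality yields $\sum h\ge\frac{16m^2}{3N}=\frac{8m^2}{3n-6}$. $\Box$

\medskip
We can now finish the proof of Theorem 3. Choose $2m$ orbits of arrows as in Claim 4.4, and project them to $\Sigma$. We get $2m$ geodesic arcs joining the $N$ centers of $\Sigma$. None of them is a loop, and at most two join the same pair of centers. Divide the arcs into $m$ pairs so that any two with the same endpoints form a pair. As in Sz\'ekely's treatment of multiple edges~\cite{Sz}, keep one arc from each pair, uniformly and independently. The result is a simple graph $H$ with $N$ vertices and $m$ edges.

By Claim 4.1, the chosen arcs do not pass through vertices and do not overlap. Among all $2m$ arcs there are at most $\frac12\pr\T\T$ crossings between different arcs, and each survives with probability at most $\frac14$. So for some choice at most $\frac18\pr\T\T$ survive. Multiple crossing points can be separated by a perturbation, and self-crossings can be removed by shortcuts, without increasing this count. Since $\Sigma$ is a part of the sphere, $\crn(H)\le\frac18\pr\T\T$. Theorem 3 follows from Claim 4.5 and the inequality $X(G)\ge\ell(G)$. $\Box$

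\medskip
\noindent{\bf Proof of Lemma 3.1.} We prove both bounds for $\ell(G)$ in place of $X(G)$. By Claim 4.5, there is a linked pair whenever $e>3(n-2)$. Deleting edges one at a time, we get $\ell(G)\ge e-3(n-2)$. This implies the second bound for $e\le4(n-2)$. By induction, it remains to show that if $e>4(n-2)$, then some edge is linked with at least two others.

Suppose that there is no such edge. Then, by $(*)$, every chord crosses at most one other chord. Two crossing chords are the diagonals of a convex quadrilateral. It is the union of two triangles with vertices in $P$, so it contains two centers in its interior. The diagonals of any other such quadrilateral stay within one of the four parts into which the first two diagonals cut the disk. Its vertices therefore lie on a single closed arc between consecutive vertices of the first, and the two quadrilaterals have disjoint interiors. The group $\Gamma$ permutes the quadrilaterals freely, with $\ell(G)$ orbits. Counting orbits of centers, we obtain $2\ell(G)\le N$. Hence, $e\le3(n-2)+\ell(G)\le4(n-2)$. $\Box$

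\end{document}
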